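\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\uy}{\underline{\mathbf{y}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\begin{center}
{\LARGE\bf On lattices with a prescribed Diophantine exponent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{small}
\noindent{\bf Abstract}: We give a short proof of Moshchevitin's theorem on $d$-dimensional lattices in which the product of coordinates decays at a prescribed rate. The proof uses one continued fraction and one random matrix with a zero entry. It also saves a logarithm in the convergence condition and gives the exact constant.

\medskip
\noindent{\bf Keywords}: Diophantine exponents of lattices, products of linear forms, exact approximation

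\medskip
\noindent{\bf MSC}: 11H46, 11J13, 11J83
\end{small}

\section{Lattice exponents and their spectrum}

For a column vector $\bx$ with real coordinates $x_1,\dots,x_d$ put
$$
|\bx|=\max_{1\le i\le d}|x_i|,\qquad \Pi(\bx)=|x_1\cdots x_d|^{1/d},\qquad \Pi^d(\bx)=|x_1\cdots x_d|.
$$
All lattices below have full rank unless another rank is specified. The {\it Diophantine exponent} of a lattice $\Lambda\subset\R^d$ is
$$
\omega(\Lambda)=\sup\{\gamma\in\R:\ \Pi(\bx)\le|\bx|^{-\gamma}\ \text{for infinitely many}\ \bx\in\Lambda\}.
$$
It is non-negative by Minkowski's theorem, and Skriganov \cite{Sk} showed that it vanishes for almost every lattice. Let ${\bf S}_d$ denote the set of its values.

The study of ${\bf S}_d$ was begun by German. For $d\ge3$ he found certain points of ${\bf S}_d$ by means of the subspace theorem \cite{G1}, and proved that ${\bf S}_d$ contains the ray $[3-d/(d-1)^2,+\infty]$ \cite{G2}. The complete answer is due to Moshchevitin \cite{M}.

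\medskip
\noindent{\bf Theorem 1.} {\it If $d\ge3$, then ${\bf S}_d=[0,+\infty]$.}
\medskip

A second proof, built on the same plan, was given by German \cite{G3} in his work on weak uniform exponents. Our purpose is to give a simpler proof, both of Theorem 1 and of the quantitative theorem from which it is derived in \cite{M}. Section 2 states a result that contains both and compares the methods. Sections 3--6 prove it.

\section{General statement and comparison with earlier proofs}

\noindent{\bf Theorem 2.} {\it Let $d\ge3$, and let $w:[0,+\infty)\to(0,+\infty)$ be a non-increasing function such that
\begin{equation}\label{reg}
\lim_{t\to+\infty}\frac{w(t)}{w(t+1)}=1
\end{equation}
and
\begin{equation}\label{ser}
\sum_{\nu=1}^\infty \nu^{d-2}\,w(2^\nu)<+\infty .
\end{equation}
Then there is a lattice $\Lambda\subset\R^d$ with
\begin{equation}\label{goal}
\liminf_{\bx\in\Lambda,\ |\bx|\to\infty}\ \frac{\Pi^d(\bx)}{w(|\bx|)}=1 .
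\end{equation}}

By (\ref{goal}) we have $\omega(\Lambda)=\lim_{t\to+\infty}\frac{\log(1/w(t))}{d\log t}$ whenever this limit exists. The functions
$$
(\log(2+t))^{-d},\qquad (1+t)^{-\gamma d}\quad(0<\gamma<+\infty),\qquad e^{-\sqrt t}
$$
satisfy (\ref{reg}) and (\ref{ser}), and give the exponents $0$, $\gamma$ and $+\infty$. So Theorem 1 follows from Theorem 2.

Moshchevitin's quantitative result reads as follows.

\medskip
\noindent{\bf Theorem A} (Theorem 2 from \cite{M}). {\it Let $d\ge3$, and let $w(t)$ decrease to zero, with
\begin{equation}\label{old}
\lim_{\delta\to0}\ \sup_{t\ge1}\frac{w(t)}{w((1+\delta)t)}=1,
\qquad
\sum_{\nu=1}^\infty\nu^{d-1}w(2^\nu)<+\infty .
\end{equation}
Then for each $\varepsilon>0$ some lattice in $\R^d$ has infinitely many points with $\Pi^d(\bx)\le(1+\varepsilon)w(|\bx|)$ and only finitely many with $\Pi^d(\bx)\le(1-\varepsilon)w(|\bx|)$.}
\medskip

This also follows from Theorem 2. Only large $t$ matter, so we may put $w(t)=w(1)$ for $t<1$. The first condition in (\ref{old}), taken with $\delta=1/t$, gives (\ref{reg}). The second gives (\ref{ser}). A lattice satisfying (\ref{goal}) then serves for all $\varepsilon$ at once.

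It was expected in \cite{M} that the convergence condition could be relaxed and that $\varepsilon$ could be replaced by a function tending to zero. Theorem 2 confirms both expectations, though it gives no explicit remainder. For example, it allows $w(t)=(\log(2+t))^{1-d-\eta}$ with any $\eta>0$, which is the order of Skriganov's lower bound \cite{Sk} for $\Pi^d$ on almost every lattice. The corresponding zero-one law is due to Kleinbock and Margulis \cite[Theorem 1.11]{KM}.

\medskip
We keep the guiding idea of \cite{M}: the good approximations lie in a sublattice of rank two, and the other points are excluded by the Borel--Cantelli lemma. In \cite{M} and \cite{G3} this sublattice is fixed first. One metric argument controls it near the lines where its plane meets the coordinate hyperplanes. A second metric argument chooses the remaining $d-2$ basis vectors. That step is the longest, and requires covering the region where $\Pi$ is small by boxes and counting the integer vectors whose images can reach each box.

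We instead apply a single random matrix $A$ to a fixed lattice, much as Skriganov applies a random rotation, but we require $a_{11}=0$. This condition sends the first coordinate axis into the hyperplane $x_1=0$, so lattice points very close to the axis acquire a small product of coordinates. For every other point, the coordinates of its image are independent random variables with enough spread to make a small product unlikely, and we simply add up the probabilities. No separate metric argument in the plane and no covering are needed. The exact approximation theorem of Baker and Ward (Theorem B in \cite{M}) is not needed either. We assume only the Borel--Cantelli lemma and the two textbook properties (\ref{cf}) of continued fractions.

\section{Auxiliary lattice}

From now on $d$ and $w$ are as in Theorem 2, and $\|\cdot\|$ is the distance to the nearest integer. The following lemma is an instance of a classical construction of Jarn\'{\i}k \cite{J}. Its short proof is in Section 6.

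\medskip
\noindent{\bf Lemma 1.} {\it There is a real number $\alpha$ such that
$\displaystyle\liminf_{q\to\infty}\frac{q^{d-1}\|q\alpha\|}{w(q)}=1$, where $q$ runs over the positive integers.}
\medskip

Fix such an $\alpha$ and consider the lattice
$$
\Gamma=\{(z_1,\ z_1\alpha+z_2,\ z_3,\dots,z_d)^\top:\ z_1,\dots,z_d\in\Z\}.
$$
For $\by\in\R^d$ write $\uy=(y_2,\dots,y_d)$. Its sup-norm $|\uy|$ is the distance from $\by$ to the first coordinate axis. For $Q\ge1$ we have
\begin{equation}\label{count}
\sum_{\by\in\Gamma:\ |\by|\le Q,\ |\uy|\ge1}\frac1{|\uy|}\ \ll_d\ Q\sum_{1\le m\le Q}\frac{m^{d-2}}{m}\ \le\ Q^{d-1}.
\end{equation}
Indeed, $y_1$ takes $O(Q)$ values. For each of them $\uy$ runs over a translate of $\Z^{d-1}$, which has $O_d(m^{d-2})$ points with $m\le|\uy|<m+1$. The last inequality in (\ref{count}) uses $d\ge3$.

\section{Random matrix and the Borel--Cantelli argument}

Let $A=(a_{ij})$ be a $d\times d$ matrix in which $a_{11}=0$, while the other entries are independent and uniformly distributed on $[-1,1]$. Its determinant is a non-zero polynomial in these entries, so $A$ is invertible almost surely.

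\medskip
\noindent{\bf Main Lemma.} {\it Almost surely, $\Pi^d(A\by)>w(|A\by|)$ for all but finitely many $\by\in\Gamma$ with $|\uy|\ge1$.}
\medskip

We shall use the standard bound for the measure of a hyperbolic region in the following form, also proved in Section 6.

\medskip
\noindent{\bf Lemma 2.} {\it Let $\xi_1,\dots,\xi_k$ be independent non-negative random variables with densities at most $1$. Then for $0<\delta\le1$
$$
\Prob(\xi_1\cdots\xi_k\le\delta)\le\delta\,\bigl(2+\log(1/\delta)\bigr)^{k-1}.
$$}

\noindent Proof of the Main Lemma. If $A$ is invertible, there is a positive integer $h$ such that $|A\by|\ge2^{-h}|\by|$ for all $\by$. It is therefore enough to fix $h$ and show that almost surely only finitely many of the events
$$
E_{\by}=\bigl\{\,|A\by|\ge2^{-h}|\by|\ \ \text{and}\ \ \Pi^d(A\by)\le w(|A\by|)\,\bigr\},\qquad \by\in\Gamma,\quad|\uy|\ge1,
$$
occur. Take such a point $\by$, define the integer $\nu$ by $2^\nu\le|\by|<2^{\nu+1}$, and put
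$$
\bx=A\by,\qquad \xi_1=\frac{|x_1|}{|\uy|},\qquad \xi_i=\frac{|x_i|}{|\by|}\quad(2\le i\le d).
$$
The variables $\xi_i$ depend on different rows of $A$, so they are independent. Each $\xi_i$ is the absolute value of a linear form in the random entries of its row, and one coefficient of this form is $\pm1$. Conditioning on the other entries shows that the form has density at most $1/2$. Hence $\xi_i$ has density at most $1$.

If $E_{\by}$ occurs, then $|\bx|\ge2^{\nu-h}$, and
$$
\xi_1\cdots\xi_d=\frac{\Pi^d(\bx)}{|\by|^{d-1}|\uy|}\le\frac{w(2^{\nu-h})}{2^{\nu(d-1)}|\uy|},
\qquad
\max_{1\le i\le d}\xi_i\ge\frac{|\bx|}{|\by|}\ge2^{-h}.
$$
Deleting the largest factor, we find $d-1$ of the variables $\xi_i$ whose product is at most
$$
\delta=\frac{\varepsilon_\nu}{2^{\nu(d-1)}|\uy|},\qquad\text{where}\quad \varepsilon_\nu=2^hw(2^{\nu-h})+2^{-\nu}.
$$
For large $\nu$ we have $\delta\le1$. The extra term $2^{-\nu}$ ensures that $\delta\ge2^{-(d+1)\nu-1}$, so $\log(1/\delta)\ll_d\nu$. We apply Lemma 2 with $k=d-1$ to each of the $d$ possible choices of variables and obtain
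$$
\Prob(E_{\by})\ll_d\frac{\nu^{d-2}\,\varepsilon_\nu}{2^{\nu(d-1)}|\uy|}.
$$
Now (\ref{count}) with $Q=2^{\nu+1}$ gives, for all large $\nu$,
$$
\sum_{\by\in\Gamma:\ 2^\nu\le|\by|<2^{\nu+1},\ |\uy|\ge1}\Prob(E_{\by})\ \ll_d\ \nu^{d-2}\varepsilon_\nu .
$$
The series $\sum_\nu\nu^{d-2}\varepsilon_\nu$ converges by (\ref{ser}), and the Borel--Cantelli lemma completes the proof. $\Box$

\section{Normalisation and proof of Theorem 2}

Choose an invertible matrix $A$ which satisfies the conclusion of the Main Lemma and whose entries $a_{12}$ and $a_{21},\dots,a_{d1}$ are non-zero. Almost every $A$ will do. Divide the first row by $a_{12}$, and for $i\ge2$ divide the $i$-th row by $a_{i1}$. The result is an invertible matrix
$$
B=\begin{pmatrix}
0&1&b_{13}&\cdots&b_{1d}\\
1&b_{22}&b_{23}&\cdots&b_{2d}\\
\vdots&\vdots&\vdots&&\vdots\\
1&b_{d2}&b_{d3}&\cdots&b_{dd}
\end{pmatrix}.
$$
We claim that $\Lambda=B\Gamma$ satisfies (\ref{goal}). Let $\bx=B\by$ with $\by\in\Gamma\setminus\{\mathbf 0\}$. There are two cases.

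\medskip
\noindent 1) Suppose $|\uy|\ge1$. We have divided by numbers of absolute value at most $1$, so each coordinate of $\bx$ is at least as large in absolute value as the corresponding coordinate of $A\by$. By the Main Lemma and the monotonicity of $w$, with finitely many exceptions,
$$
\Pi^d(\bx)\ge\Pi^d(A\by)>w(|A\by|)\ge w(|\bx|).
$$

\noindent 2) Suppose $|\uy|<1$. Then the integers $y_3,\dots,y_d$ vanish. Also $y_1\ne0$, since otherwise $y_2$ would be an integer and would vanish too. So, up to a common sign,
$$
\by=(q,r,0,\dots,0)^\top,\qquad \bx=(r,\ q+b_{22}r,\ \dots,\ q+b_{d2}r)^\top,
$$
where $q$ is a positive integer, $r\in q\alpha+\Z$ and $|r|<1$. Every such pair $(q,r)$ occurs. We have $|\bx|=q+O(1)$, so $w(|\bx|)/w(q)\to1$ by (\ref{reg}) and monotonicity. Therefore, uniformly in $r$,
$$
\frac{\Pi^d(\bx)}{w(|\bx|)}=(1+o(1))\,\frac{q^{d-1}|r|}{w(q)},\qquad q\to\infty .
$$
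For a given $q$ the least value of $|r|$ is $\|q\alpha\|$. By Lemma 1, the lower limit of $\Pi^d(\bx)/w(|\bx|)$ over these points equals $1$.

\medskip
The two cases together give (\ref{goal}). $\Box$

\section{Proofs of Lemmas 1 and 2}

\noindent Proof of Lemma 1. Define $\alpha=[0;c_1,c_2,\dots]$ together with the denominators $q_n$ of its convergents by
$$
q_{-1}=0,\quad q_0=1,\qquad c_{n+1}=\left\lceil\frac{q_n^{d-2}}{w(q_n)}\right\rceil,\qquad q_{n+1}=c_{n+1}q_n+q_{n-1}\qquad(n\ge0).
$$
Every infinite continued fraction satisfies, for $n\ge1$,
\begin{equation}\label{cf}
\frac1{q_{n+1}+q_n}<\|q_n\alpha\|<\frac1{q_{n+1}},
\qquad\qquad
\|q\alpha\|\ge\|q_n\alpha\|\quad\text{for}\quad1\le q<q_{n+1}
\end{equation}
(see \cite[Chapters I and II]{Kh}). Here $c_{n+1}\to\infty$, so the first property gives
$$
\|q_n\alpha\|\sim\frac1{c_{n+1}q_n}\sim\frac{w(q_n)}{q_n^{d-1}}.
$$
Thus $q^{d-1}\|q\alpha\|/w(q)$ tends to $1$ along the sequence $q_n$. By the second property and the monotonicity of $w$, its minimum over $q_n\le q<q_{n+1}$ is attained at $q_n$. $\Box$

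\medskip
\noindent Proof of Lemma 2. We use induction on $k$, the case $k=1$ being clear. Let $k\ge2$ and $L=2+\log(1/\delta)$. Split the event according to whether $\xi_k\le\delta$, $\delta<\xi_k<1$ or $\xi_k\ge1$. In the last two cases apply the induction hypothesis to $\xi_1\cdots\xi_{k-1}$. This gives
$$
\Prob(\xi_1\cdots\xi_k\le\delta)\le\delta+\int_\delta^1\frac{\delta}{u}\,L^{k-2}\,{\rm d}u+\delta L^{k-2}
=\delta+\delta L^{k-2}(L-1)\le\delta L^{k-1}.\qquad\Box
$$

\end{document}
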